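# A short proof of the Kouloukas–Papageorgiou theorem on Yang–Baxter maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kouloukas and Papageorgiou proved that refactorizing a product of two $2\times2$ pencils $A-\zeta B$ defines a quadrirational Poisson Yang–Baxter map. After a linear change of variables, this map conjugates both of its arguments $x,y$ by the single matrix $S=x+y-\operatorname{tr}x$. We derive their whole theorem from this description. The Yang–Baxter equation follows from two one-line products, with no unique factorization theorem. The map is Poisson because it is the time-one flow of $\operatorname{tr}(S\log S-S)$. The proof also makes the genericity assumptions explicit.

## 1. The theorem

Let $\mathcal M$ be the space of complex $2\times2$ matrices. We identify scalars with scalar matrices. Fix an invertible $B\in\mathcal M$ and write
$$p_A(\zeta)=\det(A-\zeta B)=f_2\zeta^2-f_1(A)\zeta+f_0(A),\qquad f_2=\det B.$$
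The refactorization problem asks, for given $X,Y$, for matrices $U,V$ such that
$$(U-\zeta B)(V-\zeta B)=(Y-\zeta B)(X-\zeta B)\quad\text{for all }\zeta.\tag{1}$$
Following [1], put
$$P_1=f_2(YB+BX)-f_1(X)B^2,\qquad P_2=f_2YX-f_0(X)B^2.$$
On $D=\{(X,Y):\det P_1\ne0\}$ define $\mathcal R_B(X,Y)=(U,V)$ by
$$U=P_2P_1^{-1}B,\qquad V=B^{-1}(YB+BX-UB).\tag{2}$$

The Sklyanin bracket on the pencils $A-\zeta B$ is $\{a_{ij},a_{kl}\}=a_{kj}b_{il}-a_{il}b_{kj}$. This is the matrix $J_B$ of [1, §4.1]. Equivalently, for constant matrices $M,N$,
$$\{\operatorname{tr}MA,\operatorname{tr}NA\}=\operatorname{tr}\big(A(MBN-NBM)\big).\tag{3}$$
We give $\mathcal M\times\mathcal M$ the product bracket. A rational map $(X,Y)\mapsto(U,V)$ is *quadrirational* if $X\mapsto U$ is birational for generic $Y$, and $Y\mapsto V$ is birational for generic $X$.

**Theorem** ([1, Propositions 3.1 and 4.1]). *Let $(X,Y)\in D$.*

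**(a)** *The pair $(U,V)=\mathcal R_B(X,Y)$ solves (1) and satisfies $p_U=p_X$, $p_V=p_Y$. It is the only solution with $p_U=p_X$.*

**(b)** *Any solution of (1) with $\det(U-Y)\ne0$, equivalently $\det(V-X)\neq0$, equals $\mathcal R_B(X,Y)$. The pair $\mathcal R_B(X,Y)$ satisfies this inequality exactly when $p_X$ and $p_Y$ are coprime.*

**(c)** *The map $\mathcal R_B$ is birational and quadrirational.*

**(d)** *The map $R=\mathcal R_B$ satisfies the Yang–Baxter equation $R_{23}R_{13}R_{12}=R_{12}R_{13}R_{23}$ wherever both compositions are defined. Here $R_{ij}$ acts on factors $i,j$ of $\mathcal M^3$.*

**(e)** *The map $\mathcal R_B$ is Poisson on $D$.*

By (a), $U$ and $V$ are invertible when $X$ and $Y$ are, which is the setting of [1]. By (c), the compositions in (d) are defined on a dense open set.

In [1], the inequality in (b) is asserted for generic $X,Y$. Some such condition is needed: for $B=I$ and $X=Y=\operatorname{diag}(1,2)$, we have $\det P_1\ne0$ but $U=Y$. Part (b) gives the exact condition.

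The parametric Poisson and symplectic maps of [1] are obtained in Section 5.

## 2. Earlier proofs and what is new

The proof in [1] obtains (a)–(c) by elimination with the Cayley–Hamilton theorem. It obtains (d) from a second elimination, which proves uniqueness for a product of three pencils. For (e) it refers to a computation that is not displayed. The sequel [2] follows the same plan for $2\times2$ matrices.

The shortest earlier route that I know combines two other papers.

- Odesskii [3, §2] shows, by reconstructing eigenvectors, that a generic monic matrix polynomial has a unique factorization for each distribution of its spectrum among the factors. This gives a Yang–Baxter map, which he expresses through a Sylvester equation.
- Reshetikhin and Veselov [4] show that refactorization is a Poisson correspondence, because multiplication in a Poisson–Lie group is a Poisson map.

To reach the theorem by this route, one must still identify the map with (2), treat the non-generic points of $D$, prove quadrirationality, and pass from the correspondence to the map. For $B=I$, a recent account of equation (1) and its three-dimensional consistency is in [5, §2].

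**What is new is the proof.** It derives every assertion directly from the conjugation formula (5) below.

| Assertion | Route through [3, 4] | This paper |
|---|---|---|
| Existence and uniqueness | Spectral factorization, at generic points | One line each, on all of $D$ |
| Yang–Baxter equation | Unique factorization of cubic matrix polynomials | The products (7) and (8) |
| Poisson property | Poisson–Lie loop group and Poisson correspondences | A flow given by a linear differential equation with constant coefficients |

The proof uses no eigenvectors, no Sylvester equation, no product of three pencils and no bracket on polynomials of higher degree. Like the theorem, it concerns $2\times2$ matrices, whereas [3, 4] treat all sizes.

Several ingredients have precedents.

- Interchanging two linear factors by a simultaneous conjugation is known for quaternion polynomials [6, 7] and for involutive matrices [8].
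- Related maps of classical spins go back to Sklyanin [9]; see also [10, 11]. Hamiltonian generators for such maps are used in [8, 10].
- Identity (7) is an instance of the product formula for evaluating noncommutative polynomials [12].
- Relating an outer component of the Yang–Baxter equation to the Lax equation is an idea of Suris and Veselov [13].
- The identities (6) occur in [1].

None of these results is assumed below. Besides elementary linear algebra, the proof of the theorem uses three textbook facts:

1. A rational self-map of an irreducible variety with a rational left inverse is birational.
2. If $h$ is holomorphic near the spectrum of $S$, then $d\operatorname{tr}h(S)=\operatorname{tr}(h'(S)\,dS)$.
3. Hamiltonian flows preserve the Poisson bracket.

## 3. Proof for $B=I$

We use lower-case letters in this case. Let $\bar a=\operatorname{tr}a-a$ be the adjugate of $a$. The map $a\mapsto\bar a$ is linear and commutes with conjugation, and
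$$a\bar a=\bar aa=\det a,\qquad \overline{ab}=\bar b\,\bar a.$$
Equation (1) reads
$$u+v=x+y,\qquad uv=yx.\tag{4}$$
Define
$$\boxed{\,S=x+y-\operatorname{tr}x=y-\bar x,\qquad R(x,y)=(SxS^{-1},\,SyS^{-1}).\,}\tag{5}$$
Since $S$ commutes with $x+y$, the map $R$ preserves $x+y$. Also $P_1=S$ and $P_2=yx-\det x=Sx$. Hence $R$ is the map (2).

**(a) Existence and uniqueness.** We have
$$S\,xy=yxy-(\det x)\,y=yx\,S,$$
so $R(x,y)$ solves (4). Conjugation preserves characteristic polynomials, so $p_u=p_x$ and $p_v=p_y$.

Conversely, let $(u,v)$ solve (4) with $p_u=p_x$. Then $S=u+v-\operatorname{tr}u=v-\bar u$, and
$$uS=uv-\det u=yx-\det x=Sx.$$
This determines $u$, and hence $v=x+y-u$.

**(b) The determinant condition.** For any solution of (4), put $w=u-y=x-v$. Then
$$uw=ux-yx=wx,\qquad wv=yx-yv=yw.\tag{6}$$
If $w$ is invertible, then $u$ is similar to $x$, so $(u,v)=R(x,y)$ by (a). For $(u,v)=R(x,y)$ we have
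$$wS=Sx-yS=-\big(y^2-(\operatorname{tr}x)\,y+\det x\big)=-p_x(y).$$
Thus $w$ is invertible exactly when no eigenvalue of $y$ is a root of $p_x$.

**(c) Quadrirationality.** The map $R$ leaves $S$ unchanged. It is therefore an automorphism of $D$, whose inverse is conjugation by $S^{-1}$. By (b), $w$ is invertible for generic $(x,y)$, and then (6) gives
$$x=(u-y)^{-1}u\,(u-y),\qquad y=(x-v)\,v\,(x-v)^{-1}.$$
These are rational left inverses of $x\mapsto u$ for fixed $y$ and of $y\mapsto v$ for fixed $x$.

**(d) The Yang–Baxter equation.** Write $R(x,y)=(u(x,y),v(x,y))$, and put $S=y-\bar x$ and $T=z-\bar y$. Composing two conjugations shows that $u(u(x,y),z)$ is the conjugate of $x$ by
$$(z-S\bar xS^{-1})S=zS-S\bar x=zy-(y+z)\bar x+\bar x^2.\tag{7}$$
So it depends on $y,z$ only through $y+z$ and $zy$. Likewise, $v(x,v(y,z))$ is the conjugate of $z$ by
$$(TzT^{-1}-\bar x)T=Tz-\bar xT=z^2-\overline{(x+y)}\,z+\overline{yx}.\tag{8}$$
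So it depends on $x,y$ only through $x+y$ and $yx$.

Let $(x',y')=R(x,y)$ and $(\tilde y,\tilde z)=R(y,z)$. By definition,
$$\begin{aligned}
R_{23}R_{13}R_{12}(x,y,z)&=\big(u(u(x,y),z),\ \ast\,,\ v(y',v(x',z))\big),\\
R_{12}R_{13}R_{23}(x,y,z)&=\big(u(u(x,\tilde z),\tilde y),\ \ast\,,\ v(x,v(y,z))\big).
\end{aligned}$$
The first components agree because $\tilde z+\tilde y=y+z$ and $\tilde y\tilde z=zy$. The third components agree because $y'+x'=x+y$ and $x'y'=yx$. The middle components then agree because both triples have sum $x+y+z$.

**(e) The Poisson property.** For a function $H(x,y)$, write $dH=\operatorname{tr}(H_x\,dx+H_y\,dy)$. By (3), Hamilton's equations are $\dot x=[H_x,x]$ and $\dot y=[H_y,y]$.

Given a point of $D$, choose a ray from $0$ that misses the eigenvalues of $S$, and a branch of $\log$ off that ray. On the open set of pairs for which the spectrum of $S$ misses the ray, put
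$$H=\operatorname{tr}(S\log S-S).$$
Then $dH=\operatorname{tr}\big(\log S\,(dx+dy-\operatorname{tr}dx)\big)$. So $H_y=\log S$, and $H_x$ differs from $\log S$ by a scalar. Hence
$$\dot x=[\log S,x],\qquad \dot y=[\log S,y].$$
It follows that $\operatorname{tr}x$ is constant and $\dot S=[\log S,x+y]=0$. The flow is therefore conjugation by $e^{t\log S}$. It stays in the chosen open set for all $t$, and at $t=1$ it is $R$. Thus $R$ is Poisson. ∎

## 4. Proof for general $B$

We move every $B$ in (1) to the right. Put $\phi_i(A)=B^{i-1}AB^{-i}$ and
$$(y,x)=(\phi_1Y,\phi_2X),\qquad (u,v)=(\phi_1U,\phi_2V).$$
Then $(Y-\zeta B)(X-\zeta B)=(y-\zeta)(x-\zeta)B^2$, and similarly for $U,V$. So (1) becomes (4). Moreover,
$$p_A(\zeta)=f_2\det(\phi_iA-\zeta),\qquad P_1=f_2\,SB^2,\qquad P_2=f_2\,SxB^2,$$
so (2) becomes (5). The $\phi_i$ are linear bijections that preserve invertibility. This proves (a)–(c).

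Each $\phi_i$ has the form $A\mapsto a=EAF$ with $EBF=I$. Since $\operatorname{tr}Ma=\operatorname{tr}(FME\,A)$, formula (3) gives
$$\{\operatorname{tr}Ma,\operatorname{tr}Na\}=\operatorname{tr}\big(AF[M,N]E\big)=\operatorname{tr}\big(a[M,N]\big).$$
So $\phi_i$ carries the bracket for $B$ to the bracket for $I$. This proves (e).

For (d), put $\sigma_B(Y,X)=\mathcal R_B(X,Y)$. After reversing the order of the three inputs, the Yang–Baxter equation is the braid relation
$$s_2s_1s_2=s_1s_2s_1,\qquad s_1=\sigma_B\times\mathrm{id},\quad s_2=\mathrm{id}\times\sigma_B.$$
We have shown that $\phi_1\times\phi_2$ transforms $\sigma_B$ into $\sigma_I$. So does $\phi_2\times\phi_3$, because it is $\phi_1\times\phi_2$ followed by simultaneous conjugation by $B$, which commutes with $\sigma_I$. Hence $\phi_1\times\phi_2\times\phi_3$ transforms the braid relation for $B$ into the one for $I$. ∎

## 5. The parametric maps

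Let $f$ be $f_0$, $f_1$ or the pair $(f_0,f_1)$, and put $\Sigma_\alpha=\{A:f(A)=\alpha\}$. The parametric maps of [1] are the restrictions $R_{\alpha,\beta}$ of $\mathcal R_B$ to $\Sigma_\alpha\times\Sigma_\beta$, written in coordinates that eliminate one or two matrix entries.

**Corollary** ([1, Proposition 4.3 and Corollary 4.4]).

**(i)** *The $R_{\alpha,\beta}$ are birational Poisson maps. They satisfy the Lax equation (1), and the Yang–Baxter equation on $\Sigma_\alpha\times\Sigma_\beta\times\Sigma_\gamma$.*

**(ii)** *The map $R_{\alpha,\beta}$ is quadrirational if some $X\in\Sigma_\alpha$ and $Y\in\Sigma_\beta$ have coprime $p_X,p_Y$. This always holds for $f=f_1$. It holds for $f=f_0$ when $(\alpha,\beta)\ne(0,0)$, and for $f=(f_0,f_1)$ when the two prescribed polynomials are coprime.*

**(iii)** *Let $f=(f_0,f_1)$. Away from scalar multiples of $B$, each $\Sigma_\alpha$ is a symplectic surface and $R_{\alpha,\beta}$ is symplectic. For $(X,Y)\in D\cap(\Sigma_\alpha\times\Sigma_\beta)$, the pair $R_{\alpha,\beta}(X,Y)$ is the only solution of (1) in $\Sigma_\alpha\times\Sigma_\beta$.*

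*Proof.* By Section 4 we may take $B=I$, so that $f_0=\det$ and $f_1=\operatorname{tr}$. Each $\Sigma_\alpha$ is a hyperplane or an affine quadric whose quadratic part has rank at least $3$. It is therefore irreducible.

The set $D$ contains pairs with any prescribed eigenvalues, since
$$x=\begin{pmatrix}x_1&t\\0&x_2\end{pmatrix},\quad y=\begin{pmatrix}y_1&0\\t&y_2\end{pmatrix}\quad\text{give}\quad\det S=(y_1-x_2)(y_2-x_1)-t^2.$$
So $D$ meets $\Sigma_\alpha\times\Sigma_\beta$ in a dense open set, which $R$ and $R^{-1}$ preserve.

The Hamiltonian vectors at $a$ are the commutators $[M,a]$, and these form the tangent space to the conjugacy class of $a$. Hence $\operatorname{tr}$ and $\det$ are Casimir functions, and the bracket restricts to $\Sigma_\alpha$. Now (i) follows from the theorem by restriction.

Under the hypothesis of (ii), part (b) shows that $w$ is invertible on a dense open subset of $\Sigma_\alpha\times\Sigma_\beta$. The left inverses found in (c) then prove (ii).

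The nonscalar matrices with given trace and determinant form one conjugacy class, of dimension $2$. The Hamiltonian vectors span its tangent spaces, so the restricted bracket is nondegenerate. Thus (iii) follows from (i) and the uniqueness in (a). ∎

**Remark.** For $f=(f_0,f_1)$, the coprimality condition in (ii) is necessary. Take $B=I$. If the two polynomials share a root, then (b) gives
$$0=\det(u-y)=\det u+\det y-\operatorname{tr}(u\bar y).$$
For fixed nonscalar $y$, this confines $u$ to a plane section of the surface $\Sigma_\alpha$. So $x\mapsto u$ is not birational.
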